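# Globally Lipschitz minimizers on non-convex domains without symmetry or smoothness of the integrand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck, Bulíček and Maringová characterized the radial integrands of linear growth for which the Dirichlet problem has a Lipschitz solution on every regular domain. They assumed $C^2$ regularity, strict convexity and a doubling condition on the second derivative. We prove their criterion for all convex radial integrands, of any growth, as a consequence of a theorem that needs no symmetry. We also show that the criterion fails for general anisotropic integrands. For integrands of linear growth with $D^2f\ge c|p|^{-\mu}$ at infinity and no further structure, the sharp condition is $\mu\le 3/2$, rather than the radial condition $\mu\le2$. More generally, we find the sharp exponent for $C^{1,\beta}$ integrands on $C^{1,\alpha}$ domains, including the endpoint.

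## 1. Introduction

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be bounded and open, and let $f:\mathbb R^n\to\mathbb R$ be convex with $f(p)\ge c_0|p|-C_0$ for some $c_0>0$. We consider the problem
$$\text{minimize } I(u)=\int_\Omega f(\nabla u)\,dx\quad\text{over } u\in\varphi+W^{1,1}_0(\Omega).\tag{P}$$
The datum $\varphi$ is defined on $\mathbb R^n$, and $\varphi$ and $\nabla\varphi$ are bounded. We call (P) *Lipschitz solvable* if it has a minimizer that is Lipschitz on $\overline\Omega$ and equals $\varphi$ on $\partial\Omega$. We call $f$ *regular* if (P) is Lipschitz solvable for every $\Omega$ with a uniform exterior ball condition and every $\varphi\in C^{1,1}$.

### 1.1. Known results

- Serrin [Se] proved solvability for all smooth domains and data when $f$ is smooth, $D^2f>0$, and $D^2f(p)[p,p]\ge\Phi(|p|)\operatorname{tr}D^2f(p)$ at infinity, with $\Phi$ increasing and $\int^\infty\Phi(t)t^{-2}dt=\infty$. Lieberman [L] treated $C^{1,\alpha}$ domains and data, also under pointwise conditions on the coefficient matrix.

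- Beck, Bulíček and Maringová [BBM] considered $f(p)=F(|p|)$ of linear growth, with $F\in C^2$ strictly convex, $F'(0)=0$, and $F''(s)\le CF''(t)$ for $s\ge1$, $t\in[s/2,2s]$. They proved that (P) is Lipschitz solvable for all $C^1$ domains with the exterior ball condition and all $C^{1,1}$ data if and only if $\int_1^\infty tF''(t)\,dt=\infty$. They noted that this means that the conjugate $F^*$ blows up at the end of its domain.

- Bulíček, Maringová, Stroffolini and Verde [BMSV] allowed faster growth. They proved solvability for radial, strictly convex $C^2$ integrands with $\liminf_{s\to\infty}s^{2-\delta}F''(s)/F'(s)\ge2$, and stated a logarithmic refinement.

For nonsmooth convex integrands, the Hilbert–Haar theory and its extensions [G, BB] give Lipschitz minimizers on convex domains under the bounded slope condition. On non-convex domains, Bousquet [B] obtained continuity for superlinear radial integrands. Recent work on linear growth gives attainment of the boundary data under mean convexity (Meyer [M]) or at convex boundary points (Bildhauer and Fuchs [BF]).

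### 1.2. New results

Let $f^*$ be the convex conjugate of $f$. Our basic condition is

**(O)** the set $\operatorname{dom}f^*=\{f^*<\infty\}$ is open.

It holds for every superlinear $f$. It is equivalent to $E(p):=p\cdot Df(p)-f(p)\to\infty$ as $|p|\to\infty$, where $Df(p)$ stands for any subgradient (see §2.1). We combine it with either of two one-sided conditions. Neither requires symmetry, strict convexity, or a lower bound on $D^2f$.

**(H1)** There is $\Lambda\ge1$ such that, for each large $t$, the set $\{f\le t\}$ is a union of closed balls of some radius $r_t>0$, and $\overline B_{r_t}\subset\{f\le t\}\subset\overline B_{\Lambda r_t}$.

**(H2)** Outside some ball, $f\in C^{1,1}_{\rm loc}$ and $|p|\,\|D^2f(p)\|\le\Lambda E(p)$ a.e.

Under (O), the usual linear growth bound $\|D^2f(p)\|\le\Lambda/|p|$ implies (H2).

**Theorem A.**

(a) *If $f$ satisfies (O) and one of (H1), (H2), then $f$ is regular. For the domains and data in question, every minimizer of (P) is Lipschitz.*

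(b) *If $f^*$ is bounded on its domain, then $f$ is not regular. More precisely, for large $M$, (P) is not Lipschitz solvable on $B_2\setminus\overline B_1$ with data $0$ on $\partial B_1$ and $M$ on $\partial B_2$. Neither (H1) nor (H2) is needed here.*

**Corollary B.** *Let $F:[0,\infty)\to\mathbb R$ be any convex, nondecreasing, nonconstant function. Let $N$ be convex and positively $1$-homogeneous, and positive and $C^{1,1}_{\rm loc}$ on $\mathbb R^n\setminus\{0\}$. Then*
$$F\circ N\text{ is regular}\iff\int_{(1,\infty)}t\,dF'(t)=\infty .$$

The case $N(p)=|p|$ already contains the main theorems of [BBM] and [BMSV]; uniqueness follows there from strict convexity. It settles the radial problem completely, including for instance piecewise linear $F$.

Next we drop (H1) and (H2). For $\mu>1$ and $\beta\in[0,1]$, let $\mathcal F(\mu,\beta)$ be the class of integrands $f$ of linear growth for which there are $\Lambda,P>0$ with
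$$\Lambda^{-1}\frac{|q|^2}{|p|^{\mu}}\le f(p+q)+f(p-q)-2f(p)\le\Lambda\frac{|q|^{1+\beta}}{|p|^{\beta}}\qquad(|p|\ge P,\ |q|\le|p|/2).\tag{1}$$
For $\beta=1$ this is the usual $\mu$-ellipticity at infinity. For $\beta=0$ the upper bound is automatic, because $f$ is Lipschitz.

**Theorem C.** *Let $\alpha\in(0,1]$, $\beta\in[0,1]$, and*
$$\mu_*=1+\frac{\alpha(1+\beta)}{1+\alpha}.$$

(a) *If $\mu\le\mu_*$, then (P) is Lipschitz solvable for every $f\in\mathcal F(\mu,\beta)$, every bounded $C^{1,\alpha}$ domain, and every $\varphi\in C^{1,\gamma}$ with any $\gamma\in(0,1]$. For $\alpha=1$ the uniform exterior ball condition suffices.*

(b) *If $\mu>\mu_*$, there are a strictly convex $f\in\mathcal F(\mu,\beta)$, a bounded $C^{1,\alpha}$ domain and a smooth $\varphi$ for which (P) is not Lipschitz solvable. The domain is an annulus if $\alpha=1$, and $f$ is radial if $\beta=1$. If $\mu\le2$, then $f$ satisfies (O).*

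We note three consequences.

1. Every integrand of linear growth with $D^2f\ge c|p|^{-3/2}$ at infinity is regular, and $3/2$ cannot be increased. This covers the splitting integrands $\sum_i g_i(|p_i|)$ of [BF] when $g_i''(t)\ge c(1+t)^{-3/2}$. They are not radial, and Serrin's condition fails for them along the coordinate axes.
2. Blow-up of the conjugate does not by itself imply regularity, even for integrands that are $C^{1,\beta}$ at infinity with $\beta<1$ arbitrarily close to $1$. So Theorem A(a) is false with (O) alone.
3. In Corollary B, the exterior ball condition cannot be replaced by $C^{1,\alpha}$ regularity for any $\alpha<1$.

For smooth $f$ and $\beta=1$, Theorem C(a) overlaps with [Se, L], and I claim no novelty for that case. Theorem A does not decide the intermediate case in which (O) fails but $f^*$ is unbounded on its domain. That case does not occur in Corollary B.

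**Methods.** The reduction to a boundary estimate is the Hilbert–Haar method [G, Ch. 1]. Comparison functions made from $f^*$ are due to Cellina [C]. To handle non-convex domains, we take a Hopf–Lax envelope of these functions and show that it is still a supersolution. Theorem A(b) uses a Pohozaev-type inner variation. Theorem C(a) uses Stampacchia's truncation method in a norm adapted to $f$, in the spirit of the normalization of sections in Monge–Ampère theory.

We write $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$ and $k_0=\|\nabla\varphi\|_\infty$. The support function of a set $K$ is $h_K$. Balls without a stated centre are centred at $0$. For standard convex analysis see [R, Sch].

## 2. Preliminaries

### 2.1. The conjugate

For every $T>0$ we have $f^*(\sigma)\ge T|\sigma|-\max_{\overline B_T}f$. Hence the sublevel sets of $f^*$ are compact. Recall that
$$\sigma\in\partial f(p)\iff p\in\partial f^*(\sigma)\iff f^*(\sigma)=\sigma\cdot p-f(p).$$
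Under (O), $f^*$ is Lipschitz near each sublevel set, so $\partial f^*$ is bounded there. It follows that $E(p)\to\infty$.

If (O) fails, take a boundary point $\sigma_0\in\operatorname{dom}f^*$ and an outer normal $\nu$ there. For $t>0$ and $\sigma\in\partial f(t\nu)$,
$$f^*(\sigma_0)\ge f^*(\sigma)+t\nu\cdot(\sigma_0-\sigma)\ge f^*(\sigma).$$
So $E$ is bounded along the ray through $\nu$.

### 2.2. Reduction to a boundary estimate

For $m\ge k_0$, let $\mathcal K_m$ be the set of $m$-Lipschitz functions on $\mathbb R^n$ that equal $\varphi$ outside $\Omega$. The minimizers of $I$ in $\mathcal K_m$ form a nonempty convex set, compact for uniform convergence. Let $u_m$ be the unique one with least Dirichlet integral.

**Lemma 1.**

(i) *$|u_m-\varphi|\le b_0:=2\|\varphi\|_\infty+1$.*

(ii) *Let $\omega\subset\Omega$ be open, and let $\psi$ be $m$-Lipschitz with $u_m\le\psi$ on $\partial\omega$. Then $\phi=(u_m-\psi)_+\mathbf 1_\omega$ is Lipschitz on $\mathbb R^n$, and*
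$$\int_{\{\phi>0\}}f(\nabla u_m)\le\int_{\{\phi>0\}}f(\nabla\psi).$$

(iii) *If $|u_m-\varphi|\le Ld$ for some $m>L+k_0$, then $u_m$ solves (P).*

*Proof.* Write $u=u_m$.

(i) The integral of $\nabla u$ over $\{u>\|\varphi\|_\infty\}$ vanishes. By Jensen's inequality, replacing $u$ by $\min(u,\|\varphi\|_\infty)$ does not increase $I$. It does not increase the Dirichlet integral either, so $u\le\|\varphi\|_\infty$ by uniqueness. The lower bound is symmetric.

(ii) This holds because $u-\phi\in\mathcal K_m$.

(iii) Fix $y\in\mathbb R^n$ and put $c=(L+k_0)|y|$. If $x$ or $x+y$ lies outside $\Omega$, then $|u(x+y)-u(x)|\le c$. Hence
$$u^+=\max\{u,\ u(\cdot+y)-c\},\qquad u^-=\min\{u,\ u(\cdot-y)+c\}$$
belong to $\mathcal K_m$. A change of variables gives $I(u^+)+I(u^-)=2I(u)$, and the same identity for the Dirichlet integral. So $u^\pm=u$, and $u$ is $(L+k_0)$-Lipschitz.

Let $\tilde f\le f$ be the supremum of the affine functions supporting $f$ at points of $\overline B_m$. It is convex and Lipschitz, and equals $f$ on $\overline B_m$. For $\zeta\in C_c^\infty(\Omega)$, the convex function $t\mapsto\int_\Omega\tilde f(\nabla u+t\nabla\zeta)$ has a local, hence global, minimum at $0$. By density,
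$$I(w)\ge\int_\Omega\tilde f(\nabla w)\ge\int_\Omega\tilde f(\nabla u)=I(u)$$
for all $w\in\varphi+W_0^{1,1}(\Omega)$. ∎

We write $\mathsf P_m(b,L)$ for the statement
$$u_m-\varphi\le b+Ld\quad\text{on }\overline\Omega .$$
By Lemma 1(i), $\mathsf P_m(b_0,0)$ holds. All our hypotheses are invariant under $(f,\varphi)\mapsto(f(-\,\cdot),-\varphi)$. So, to prove Lipschitz solvability, **it suffices to find $L$ such that $\mathsf P_m(0,L)$ holds for all large $m$.**

## 3. Proof of Theorem A(a)

In this section $f$ satisfies (O) and one of (H1), (H2).

### 3.1. Sections of the conjugate

Call a nonempty compact convex set $K$ *$R$-convex* if $K+C=\overline B_R$ for some compact convex $C$. Equivalently, $R|\cdot|-h_K$ is convex. Such a set is $R'$-convex for every $R'\ge R$.

We use the following form of Blaschke's rolling theorem. *Suppose that for every $\sigma\in\partial K$ and every unit outer normal $\theta$ at $\sigma$,*
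$$|\sigma-\tau|^2\le R\,\theta\cdot(\sigma-\tau)\quad\text{for all }\tau\in K\text{ near }\sigma .\tag{2}$$
*Then $K$ is $R$-convex.*

Indeed, by (2) each unit vector $\theta$ has a unique support point $\sigma_\theta=\nabla h_K(\theta)$, which therefore depends continuously on $\theta$. For $\theta'$ near $\theta$, (2) gives
$$|\sigma_\theta-\sigma_{\theta'}|^2\le R(\theta-\theta')\cdot(\sigma_\theta-\sigma_{\theta'}).$$
So $\nabla h_K$ is $R$-Lipschitz along the unit sphere, and $D^2h_K\le R\,D^2|\cdot|$ a.e. Thus $R|\cdot|-h_K$ is convex on segments avoiding $0$, and by continuity on all segments.

For $|k|\le k_0$ put
$$G_k(\sigma)=f^*(\sigma)-k\cdot\sigma,\qquad K_{s,k}=\{G_k\le s\}.$$
The function $G_k$ is the conjugate of $f(k+\cdot)$, and $\min G_k=-f(k)$. For $\sigma\in K_{s,k}$ and any $T>0$ we have $T|\sigma|\le s+\max_{\overline B_{T+k_0}}f$. Hence, uniformly in $k$,
$$K_{s,k}\subset\overline B_{\varrho(s)},\qquad\text{where }\varrho(s)/s\to0\text{ as }s\to\infty.\tag{3}$$

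**Lemma 2.** *There are $\Lambda_1,s_0>0$ such that $K_{s,k}$ is $\Lambda_1s$-convex for all $s\ge s_0$ and $|k|\le k_0$.*

*Proof.* Let $s$ be large, let $\sigma\in\partial K_{s,k}$, and let $\theta$ be a unit outer normal there. By (O), $G_k$ is finite near $\sigma$. So $G_k(\sigma)=s$ and $\theta=q/|q|$ for some $q\in\partial G_k(\sigma)$ [R, Cor. 23.7.1].

Comparing with a minimum point of $G_k$ gives $s+f(k)\le2\varrho(s)|q|$. Thus $|q|\to\infty$ uniformly as $s\to\infty$. Put $p=k+q$, so that $\sigma\in\partial f(p)$. For $\tau\in K_{s,k}$ put $a=\theta\cdot(\sigma-\tau)\ge0$. The inequality $G_k(\tau)\le G_k(\sigma)$ reads
$$f^*(\tau)-f^*(\sigma)-p\cdot(\tau-\sigma)\le|q|\,a.\tag{4}$$
We check (2) in each case.

*Case (H1).* Let $r=r_{f(p)}$, so that $r\le|p|\le\Lambda r$. The vector $e=\sigma/|\sigma|$ is an outer normal to $\{f\le f(p)\}$ at $p$. Hence this set contains $\overline B_r(p-re)$, and $p\cdot e\ge r$. For large $s$ it follows that $|q|\le2\Lambda r$ and $\theta\cdot e\ge1/(4\Lambda)$.

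Testing the definition of $f^*(\tau)$ on that ball gives
$$f^*(\tau)\ge\tau\cdot(p-re)+r|\tau|-f(p)=f^*(\sigma)+p\cdot(\tau-\sigma)+r(|\tau|-\tau\cdot e).$$
By (4), $|\tau|-\tau\cdot e\le2\Lambda a$. Let $\xi=\sigma-\tau$, and let $\xi^\perp$ be its component orthogonal to $e$. Then
$$|\xi^\perp|^2=|\tau|^2-(\tau\cdot e)^2\le4\Lambda\varrho(s)a,\qquad|\xi\cdot e|\le4\Lambda(a+|\xi^\perp|).$$
Since $a\le2\varrho(s)$, we get $|\xi|^2\le C(\Lambda)\varrho(s)a$. By (3), this gives (2) with $R=s$ for large $s$.

*Case (H2).* For large $s$ we have $E(p)=f^*(\sigma)=s+k\cdot\sigma<2s$ and $|q|\le2|p|$. So $\|D^2f\|\le B:=2\Lambda s/|p|$ a.e. near $p$. For $\tau$ near $\sigma$, test the definition of $f^*(\tau)$ at $p+(\tau-\sigma)/B$. This shows that the left side of (4) is at least $|\tau-\sigma|^2/(2B)$. Hence $|\tau-\sigma|^2\le8\Lambda s\,a$. ∎

### 3.2. The barrier

**Proposition 3.** *Let $R>0$ and $\eta=R/(4n\Lambda_1)$. For every $\delta>0$ there is $\ell$ such that, for each $|k|\le k_0$, there is an $\ell$-Lipschitz function $v:\mathbb R^n\to[0,\eta]$ with the following properties.*

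(i) *The set $Z=\{v=0\}$ is $R$-convex.*

(ii) *$\operatorname{dist}(x,Z)\le\delta v(x)$ on the closure of $V=\{v<\eta\}$.*

(iii) *On $U=\{0<v<\eta\}$ there is a bounded measurable field $\sigma$ with $\sigma\in\partial f(k+\nabla v)$ a.e. For some $c>0$, it satisfies*
$$\int_U\sigma\cdot\nabla\phi\ge c\int_U\phi$$
*for all Lipschitz $\phi\ge0$ that vanish outside $U$.*

*Proof.* **Construction.** Choose $S\ge s_0$ with $S\ge2\max_{\overline B_{k_0}}|f|$ and $4\varrho(2S)\le\delta S$. Put
$$\varepsilon=\eta/S,\qquad r=R-\frac R{2n},\qquad G=G_k,\qquad K_s=K_{s,k}.$$
For $s\in[S,2S]$, Lemma 2 shows that $\varepsilon K_s$ is $R/(2n)$-convex. Therefore
$$D_s:=\{x:\ x+\varepsilon K_s\subset\overline B_R\}=C_s+\overline B_r,\qquad D_s+\varepsilon K_s=\overline B_R,\tag{5}$$
where $C_s$ is the compact convex set with $C_s+\varepsilon K_s=\overline B_{R/(2n)}$. Define
$$w(x)=\inf_{|y|\ge R}G\Big(\frac{y-x}{\varepsilon}\Big),\qquad v=\varepsilon\big(2S-\max\{S,\min\{w,2S\}\}\big).$$
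The infimum is attained when it is finite. Since $K_s$ is compact and $\{G<s\}=\operatorname{int}K_s\neq\emptyset$, we have
$$\{w>s\}=\operatorname{int}D_s,\qquad\{w\ge s\}=D_s\qquad(S\le s\le2S).$$
So $v$ is continuous, $Z=D_{2S}$ and $V=\operatorname{int}D_S$. Property (i) follows from (5).

Let $x\in U$, let $y$ attain the infimum, and put $\sigma=(y-x)/\varepsilon\in K_{2S}$. Whenever $x-\varepsilon z\in U$,
$$v(x)-v(x-\varepsilon z)\le\varepsilon\big(G(\sigma+z)-G(\sigma)\big).\tag{6}$$
All the sets $K_{2S,k}$ lie in one sublevel set of $f^*$. By (O), all the $G_k$ have a common Lipschitz constant $\ell$ on a neighbourhood of that set. By (6), $v$ is locally $\ell$-Lipschitz in $U$. By continuity it is $\ell$-Lipschitz on $\mathbb R^n$.

**Proof of (ii).** Let $S\le s\le s'\le2S$, and let $\sigma_*$ minimize $G$. Put
$$\lambda=\frac{s'-s}{s'-G(\sigma_*)}\le\frac{2(s'-s)}S.$$
Convexity gives $(1-\lambda)K_{s'}+\lambda\sigma_*\subset K_s$. So on the unit sphere
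$$0\le h_{D_s}-h_{D_{s'}}=\varepsilon(h_{K_{s'}}-h_{K_s})\le2\varepsilon\lambda\varrho(2S)\le\delta\varepsilon(s'-s).\tag{7}$$
For $x\in D_S\setminus Z$, take $s=w(x)$ and $s'=2S$. This proves (ii).

**The field $\sigma$.** Let $v$ be differentiable at $x\in U$. Take $y,\sigma$ as above, and put $s=w(x)$. By (6) and convexity, $\nabla v(x)\in\partial G(\sigma)$; that is, $\sigma\in\partial f(k+\nabla v(x))$. Since $G(\sigma)>\min G$, we have $\nabla v(x)\ne0$. Put $\nu=\nabla v/|\nabla v|$.

The vector $\nu(x)$ is an outer normal to $D_s=\{v\le v(x)\}$ at $x$. On the other hand, $y=x+\varepsilon\sigma\in D_s+\varepsilon\sigma\subset\overline B_R$. Hence $|y|=R$, and $y/R$ is also an outer normal to $D_s$ at $x$. By (5) the unit normal is unique. Thus $y=R\nu(x)$, and
$$\sigma(x)=\frac{R\nu(x)-x}{\varepsilon}\quad\text{for a.e. }x\in U.\tag{8}$$

**A curvature bound.** We claim that
$$\int\nu\cdot\nabla\phi\ge-\frac{n-1}{r}\int\phi\qquad\text{for }0\le\phi\in C_c^\infty(U).\tag{9}$$
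Fix $r'\in(0,r)$, and let $\tau>0$ satisfy $\delta\tau\|\phi\|_\infty<r-r'$. For $z=\varepsilon(2S-s)\in(0,\eta)$ put
$$W_z=\{v<z\}=C_s+B_r,\qquad W_z^\tau=\{v+\tau\phi<z\}\subset W_z.$$

Let $x\in W_z\setminus W_z^\tau$ and $s'=w(x)$. Then $x\in\partial D_{s'}$ and $0<\varepsilon(s'-s)\le\tau\|\phi\|_\infty$. For a unit outer normal $\theta$ to $D_{s'}$ at $x$, (7) gives $x\cdot\theta=h_{D_{s'}}(\theta)>h_{C_s}(\theta)+r'$. Hence $\operatorname{dist}(x,C_s)>r'$.

Let $\pi$ be the nearest point projection onto $C_s$, and set
$$X(x)=\frac{x-\pi(x)}{\max\{r',|x-\pi(x)|\}}.$$
This field is Lipschitz, satisfies $|X|\le1$, and equals the outer unit normal on $\partial W_z$. Where $\operatorname{dist}(\cdot,C_s)>r'$, it satisfies $\operatorname{div}X=\Delta\operatorname{dist}(\cdot,C_s)\le(n-1)/r'$ a.e. By the Gauss–Green formula,
$$\operatorname{Per}(W^\tau_z)\ge\int_{W_z^\tau}\operatorname{div}X\ge\operatorname{Per}(W_z)-\frac{n-1}{r'}\,|W_z\setminus W_z^\tau|.$$
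Integrate over $z\in(0,\eta)$ and use the coarea formula:
$$\int|\nabla v+\tau\nabla\phi|\ge\int|\nabla v|-\frac{n-1}{r'}\,\tau\int\phi.$$
Since $\nabla v\neq0$ a.e. in $U$, we may differentiate at $\tau=0^+$. Letting $r'\uparrow r$ gives (9).

By (8) and (9),
$$\varepsilon\int\sigma\cdot\nabla\phi\ge\Big(n-\frac{(n-1)R}{r}\Big)\int\phi=\frac n{2n-1}\int\phi .$$
This extends to the test functions in (iii) by mollifying $(\phi-t)_+$ and letting $t\downarrow0$. ∎

### 3.3. The boundary estimate

Let $\Omega$ have exterior balls of radius $2R$, and let $\eta$ be as in Proposition 3. Choose $A>0$ with
$$|\varphi(x)-\varphi(x_0)-\nabla\varphi(x_0)\cdot(x-x_0)|\le A|x-x_0|^2\quad\text{for all }x,x_0.$$

**Claim.** *For each $L\ge0$ there is $L'\geq L$ such that, for $m\ge L'$ and $0\le b\le b_0$, the statement $\mathsf P_m(b,L)$ implies $\mathsf P_m(b',L')$ with $b'=(b-\eta/4)_+$.*

Since $\eta$ does not depend on $L$, finitely many applications give $\mathsf P_m(0,L)$ for some $L$ and all large $m$. So the claim implies that $f$ is regular.

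*Proof of the claim.* Choose $\delta>0$ with
$$\delta\eta\le R,\qquad12AR\delta\le1,\qquad L\sqrt{6R\delta\eta}\le\eta/4,$$
and let $\ell$ be given by Proposition 3. Put $L'=L+k_0+\ell(2+b_0/\eta)$.

Fix $x_0\in\partial\Omega$ with exterior ball $B_{2R}(x_0-2R\theta)$, $|\theta|=1$. Take the barrier $v$ for $k=\nabla\varphi(x_0)$. By (i), we can translate $v$ so that $x_0\in Z\subset\overline B_R(x_0-R\theta)$.

Put $\omega=\Omega\cap V\subset U$. For $x\in\overline\omega$, the exterior ball condition and (ii) give
$$R^2+\tfrac12|x-x_0|^2\le|x-x_0+R\theta|^2\le(R+\delta v(x))^2.$$
Hence $|x-x_0|^2\le6R\delta\,v(x)$. The function
$$\psi(x)=\varphi(x_0)+k\cdot(x-x_0)+b'+v(x)$$
is $m$-Lipschitz, and it therefore satisfies
$$b'+\tfrac12v\le\psi-\varphi\le b'+\tfrac32v\quad\text{on }\overline\omega .$$

On $\partial\omega\cap\partial\Omega$ we have $u_m=\varphi\le\psi$. On the rest of $\partial\omega$ we have $v=\eta$, and so
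$$u_m-\varphi\le b+L\sqrt{6R\delta\eta}\le b'+\eta/2\le\psi-\varphi .$$
Put $\phi=(u_m-\psi)_+\mathbf 1_\omega$. Lemma 1(ii) and Proposition 3(iii) give
$$0\ge\int_{\{\phi>0\}}\big(f(\nabla u_m)-f(\nabla\psi)\big)\ge\int\sigma\cdot\nabla\phi\ge c\int\phi .$$
Hence $u_m\le\psi$ in $\omega$.

Given $x\in\Omega$, apply this with $x_0$ a nearest boundary point, so that $v(x)\le\ell d(x)$. If $x\in V$, then $u_m(x)-\varphi(x)\le b'+\frac32\ell d(x)$. Otherwise $\eta\le\ell d(x)$, and $u_m(x)-\varphi(x)\le b_0\le(b_0\ell/\eta)d(x)$. This proves the claim.

Finally, let $u$ be the Lipschitz minimizer and $w$ any other minimizer. Then $f$ is affine on the segment $[\nabla u(x),\nabla w(x)]$ for a.e. $x$. A subgradient at the midpoint belongs to $\partial f(\nabla u(x))\cap\partial f(\nabla w(x))$. Thus $\nabla w(x)\in\partial f^*(K)$, where $K=\partial f(\overline B_{\|\nabla u\|_\infty})$. The set $K$ is a compact subset of the open set $\operatorname{dom}f^*$, so $\nabla w$ is bounded. Extending $w-\varphi$ by zero shows that $w$ is Lipschitz. ∎

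## 4. Proofs of Theorem A(b) and Corollary B

*Proof of Theorem A(b).* Let $|f^*|\le B$ on $\operatorname{dom}f^*$. This domain is then bounded, so $f$ has linear growth. For $b>0$,
$$bf(p/b)=\sup_{\sigma\in\operatorname{dom}f^*}\big(\sigma\cdot p-bf^*(\sigma)\big)\le f(p)+B|b-1|.\tag{10}$$

Suppose that $u$ is a Lipschitz solution with $M\ge1$. Extend it by $0$ inside $B_1$ and by $M$ outside $B_2$. Below, $C$ does not depend on $M$. Comparison with $M(|x|-1)$ gives $\int_\Omega|\nabla u|\le CM$.

Fix a nonzero $\chi_0\in C_c^\infty(0,1)$ with $\chi_0\ge0$, and put $\chi(z)=\chi_0(z/M)$. For small $\tau>0$, the map $T(x)=(1-\tau\chi(u(x)))x$ is a bi-Lipschitz bijection of $\mathbb R^n$ that equals the identity outside $\Omega$. So $u_\tau=u\circ T^{-1}$ is admissible. Put
$$a=1-\tau\chi(u),\qquad b=a-\tau\chi'(u)\,x\cdot\nabla u .$$
Then $DT=a\,\mathrm{Id}-\tau\chi'(u)\,x\otimes\nabla u$, $\det DT=a^{n-1}b$, and $(\nabla u_\tau)\circ T=\nabla u/b$. By (10),
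$$I(u)\le I(u_\tau)\le\int_\Omega a^{n-1}\big(f(\nabla u)+B|b-1|\big).$$
Differentiating at $\tau=0^+$ gives
$$(n-1)\int_\Omega\chi(u)f(\nabla u)\le B\int_\Omega\big(\chi(u)+2|\chi'(u)||\nabla u|\big)\le C,$$
because $|\chi'|\le C/M$. By coercivity, $\int_\Omega\chi(u)|\nabla u|\le C$.

Along each ray, however, $\int_1^2\chi(u)|\partial_ru|\,dr\ge M\int_0^1\chi_0$. This is a contradiction for large $M$. ∎

*Proof of Corollary B.* The large sublevel sets of $f=F\circ N$ are dilates of the $C^{1,1}$ convex body $\{N\le1\}$, so (H1) holds. We have $f^*=F^*\circ N^\circ$, where $N^\circ$ is the dual gauge and $F^*(a)=\sup_{t\ge0}(at-F(t))$. Let $a_\infty=\lim_{t\to\infty}F'(t)$.

If $a_\infty=\infty$, then the integral diverges and $\operatorname{dom}f^*=\mathbb R^n$, so Theorem A(a) applies. If $a_\infty<\infty$, then
$$F^*(a_\infty)+F(0)=\int_0^\infty(a_\infty-F'(t))\,dt=\int_{(0,\infty)}t\,dF'(t).$$
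When this is infinite, $\operatorname{dom}f^*=\{N^\circ<a_\infty\}$ is open, and Theorem A(a) applies. When it is finite, $f^*$ is bounded on its domain, and Theorem A(b) applies. ∎

## 5. Proof of Theorem C(a)

Write $\Delta_p(q)=f(p+q)+f(p-q)-2f(p)$. This is an even convex function of $q$. The next lemma holds for every convex $f$.

**Lemma 4.** *Let $\lambda>0$, and suppose that $Q=\{\Delta_p\le\lambda\}$ is bounded. Let $|\cdot|_Q$ be the norm with unit ball $Q$. There is $\xi\in\mathbb R^n$ such that $g(q)=f(p+q)-f(p)-\xi\cdot q$ satisfies*
$$g(q)\ge\frac{\lambda}{2(n+1)}|q|_Q-\lambda\quad\text{on }\mathbb R^n,\qquad g\le2\lambda\quad\text{on }Q .$$

*Proof.* Subtracting an affine function, we may assume $f\ge f(p)=0$. The set
$$\Xi=\{\xi:\ f(p+q)\ge\xi\cdot q-\lambda\text{ for all }q\}$$
is compact and convex. Its support function is [R, §23]
$$h_\Xi(q)=\inf_{t>0}\frac{f(p+tq)+\lambda}{t}\ge0 .$$
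Let $q\in\partial Q$. After a change of sign if necessary, $f(p+q)\ge\lambda/2$. Considering $t\le1$ and $t\ge1$ separately gives $h_\Xi(q)\ge\lambda/2$. By homogeneity,
$$h_\Xi(q)+h_\Xi(-q)\ge\tfrac\lambda2|q|_Q\quad\text{for all }q.$$
In particular $\Xi$ has interior. Let $\xi$ be its centroid. Minkowski's centroid inequality [Sch] states that
$$h_\Xi(q)-\xi\cdot q\ge\frac{h_\Xi(q)+h_\Xi(-q)}{n+1}.$$
Since $f(p+q)\ge h_\Xi(q)-\lambda$, the lower bound follows. For $q\in Q$ we then get $g(q)=\Delta_p(q)-g(-q)\le2\lambda$. ∎

Now let $f,\Omega,\varphi$ be as in Theorem C(a). We may assume $\gamma\le\alpha$. There is $A\ge1$ such that each $x_0\in\partial\Omega$ has a unit vector $\theta$ with
$$\begin{aligned}d(x)&\le\theta\cdot(x-x_0)+A|x-x_0|^{1+\alpha},\\ |\varphi(x)-\varphi(x_0)-\nabla\varphi(x_0)\cdot(x-x_0)|&\le A|x-x_0|^{1+\gamma}\end{aligned}\qquad(x\in\overline\Omega).\tag{11}$$
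For a $C^{1,\alpha}$ domain, the first inequality follows by writing the boundary as a graph over its tangent plane. For an exterior ball of radius $R$, it follows with $\alpha=1$ from $d(x)\le|x-x_0+R\theta|-R$.

**Lemma 5.** *Let $\kappa=\gamma/(2+2\gamma)$ and $L_0=\max\{1,2k_0,2P\}$. There are $\eta_0\in(0,1]$ and $C_1$ such that, if $L\ge L_0$, $m\ge3L$ and $0<\eta\le\min\{b,\eta_0\}$, then*
$$\mathsf P_m(b,L)\ \Longrightarrow\ \mathsf P_m\big(b-\eta/2,\ (1+C_1\eta^\kappa)L\big).$$

Theorem C(a) follows from this lemma. Starting from $(b_0,L_0)$, put
$$\eta^{(j)}=\min\{b_j,\eta_0\},\qquad b_{j+1}=b_j-\eta^{(j)}/2,\qquad L_{j+1}=\big(1+C_1(\eta^{(j)})^\kappa\big)L_j.$$
After finitely many steps, $b_j$ halves at each step. So $b_j\to0$ and $L_j\uparrow L_\infty<\infty$. Hence $\mathsf P_m(0,L_\infty)$ holds for all $m\ge3L_\infty$.

*Proof of Lemma 5.* All constants below are independent of $b,L,m,\eta$ and of the boundary point.

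**Step 1: scales.** Put
$$\rho=\frac1{12A}\,\eta^{\frac1{1+\gamma}}L^{-\frac1{1+\alpha}},\qquad\varepsilon=\frac{2\eta}{\rho}=24A\,\eta^{2\kappa}L^{\frac1{1+\alpha}} .$$
Since $\eta\le1\le L$ and $\gamma\le\alpha$,
$$A\rho^{1+\gamma}+2AL\rho^{1+\alpha}\le\eta/4.\tag{12}$$
Take $\eta_0$ so small that $\varepsilon\le L/4$. Let $L/2\le|p|\le2L$. The assumption $\mu\le\mu_*$ enters through
$$\frac{1+\beta}{1+\alpha}-\beta=2-\mu_*\le2-\mu .$$
With this, the upper bound in (1) gives
$$\Delta_p(q)\le\lambda:=C_2\,\eta^{2\kappa}L^{2-\mu}\quad\text{for }|q|\le\varepsilon .$$

Put $\delta=C_3\eta^\kappa L$ with $C_3^2>2^\mu\Lambda C_2$, and put $\Gamma=n(40\cdot2^{n+1})^n$. Decrease $\eta_0$ so that $\Gamma\delta\le L/4$. The lower bound in (1) gives $\Delta_p(q)>\lambda$ for $|q|=\delta$. So the convex set $Q=\{\Delta_p\le\lambda\}$ satisfies
$$\overline B_\varepsilon\subset Q\subset B_\delta .\tag{13}$$
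In particular $\varepsilon\le\delta$.

**Step 2: a small superlevel set.** Fix a boundary point and translate it to $0$. Let $\theta$ be as in (11), and set
$$p=\nabla\varphi(0)+(L+\Gamma\delta)\theta,\qquad w(x)=u_m(x)-\varphi(0)-p\cdot x-(b-\eta),\qquad\omega=\Omega\cap B_\rho.$$
Then $L/2\le|p|\le2L$, so Step 1 applies to this $p$.

On $\overline\omega$, the affine function $t(x)=\theta\cdot x+A\rho^{1+\alpha}$ satisfies $t\ge d\ge0$. By (11) and (12),
$$w\le u_m-\varphi-b-(L+\Gamma\delta)t+\tfrac54\eta\quad\text{on }\overline\omega .$$
Using $\mathsf P_m(b,L)$ and $b\ge\eta$, we obtain
$$w\le\tfrac54\eta-\Gamma\delta t\ \text{ on }\overline\omega,\qquad w\le\tfrac14\eta\ \text{ on }\partial\omega\cap\partial\Omega.\tag{14}$$
On $\partial B_\rho$ we have $h_Q\ge\varepsilon\rho=2\eta$. So $w\le h_Q+a$ on $\partial\omega$ for every $a\ge\eta/4$. For such $a$ put
$$\phi_a=(w-h_Q-a)_+\mathbf 1_\omega,\qquad\Sigma_a=\{\phi_a>0\}.$$

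Let $Q^\circ=\{h_Q\le1\}$. By (14),
$$\Sigma_{\eta/4}\subset\eta Q^\circ\cap\{0\le t\le\eta/(\Gamma\delta)\}.$$
By (13), the convex set $\eta Q^\circ$ contains the points $\pm(\eta/\delta)\theta$. Any hyperplane orthogonal to $\theta$ is at distance at least $\eta/\delta$ from one of them. Taking the cone with that apex shows that each section of $\eta Q^\circ$ orthogonal to $\theta$ has area at most $n\delta|\eta Q^\circ|/\eta$. Therefore
$$|\Sigma_{\eta/4}|\le\frac n\Gamma\,\eta^n|Q^\circ|.\tag{15}$$

**Step 3: from measure to a pointwise bound.** Apply Lemma 1(ii) with
$$\psi=\varphi(0)+p\cdot x+b-\eta+h_Q+a,$$
which is $3L$-Lipschitz. Let $g$ be given by Lemma 4. Since $\int\nabla\phi_a=0$ and $\nabla h_Q\in Q$ a.e.,
$$\int_{\Sigma_a}g(\nabla w)\le\int_{\Sigma_a}g(\nabla h_Q)\le2\lambda|\Sigma_a| .$$
The lower bound on $g$ gives $\int_{\Sigma_a}|\nabla w|_Q\le6(n+1)|\Sigma_a|$. Hence
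$$\int|\nabla\phi_a|_Q\le(6n+7)|\Sigma_a| .$$
The anisotropic Sobolev inequality (Gromov's appendix to [MS]) states that
$$n|Q^\circ|^{1/n}\|\phi\|_{L^{n/(n-1)}}\le\int|\nabla\phi|_Q$$
for compactly supported Lipschitz $\phi$. With Hölder's inequality we get, for $a'>a\ge\eta/4$,
$$(a'-a)|\Sigma_{a'}|\le\int\phi_a\le10\,|Q^\circ|^{-1/n}|\Sigma_a|^{1+1/n}.$$

Stampacchia's lemma [KS, Ch. II, Lemma B.1] says the following. If $y\ge0$ is nonincreasing and $(a'-a)y(a')\le By(a)^{1+1/n}$ for $a'>a\ge a_0$, then $y$ vanishes at $a_0+2^{n+1}By(a_0)^{1/n}$. By (15) and the choice of $\Gamma$, this gives $|\Sigma_{\eta/2}|=0$. Thus
$$w(x)\le\eta/2+\delta|x|\quad\text{in }\omega .$$

**Step 4: conclusion.** Given $x\in\Omega$, apply the above at a nearest boundary point, so that $|x|=d(x)$. If $|x|<\rho$, then $A|x|^\gamma\le\eta/(4\rho)\le\delta$ by (12), and so
$$u_m(x)-\varphi(x)\le b-\eta/2+\big(L+(\Gamma+2)\delta\big)d(x).$$
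If $|x|\ge\rho$, then $\delta d(x)\ge2\eta$, and the same inequality follows from $\mathsf P_m(b,L)$. This proves the lemma with $C_1=(\Gamma+2)C_3$. ∎

## 6. Proof of Theorem C(b)

We may assume $\beta>0$. Indeed, if $\beta=0$, replace it by a small positive number for which still $\mu>\mu_*$; every class $\mathcal F(\mu,\beta)$ is contained in $\mathcal F(\mu,0)$.

**The integrand.** Write $p=(p',p_n)$. Define
$$f(p)=F(|p|)+N(p),\qquad N(p)=\big(|p'|^{1+\beta}+|p_n|^{1+\beta}\big)^{\frac1{1+\beta}},$$
where $F''(t)=(1+t)^{-\mu}$ and $F(0)=F'(0)=0$. Then $f$ is strictly convex and has linear growth.

For $|p|\geq1$, the Hessian of $F(|p|)$ has eigenvalues between $c|p|^{-\mu}$ and $C/|p|$. The norm $N$ is $C^{1,\beta}$ away from $0$. By homogeneity of $N$, it follows that $f\in\mathcal F(\mu,\beta)$. The integrand is radial if $\beta=1$. Also $E(p)=\int_0^{|p|}tF''(t)\,dt$, so (O) holds if $\mu\le2$.

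**The domain and data.** Put
$$Y=\{|x'|^{1+\alpha}+x_n^2+x_n\le0\},\qquad\Omega=B_2(-e_n/2)\setminus Y .$$
This is a $C^{1,\alpha}$ domain with $0\in\partial Y$. It is an annulus if $\alpha=1$. Let $\varphi$ be smooth, equal to $0$ on $\partial Y$ and to a constant $M\ge2$ on the outer sphere. We fix $M$ below.

Suppose that $u$ is a Lipschitz solution. By truncation and strict convexity, $u\ge0$.

**Subsolutions.** For $j\ge2$ put
$$T_j(x)=x_n+\Big(\frac12+\frac1j\Big)|x'|^{1+\alpha}.$$
These functions are convex, $T_{j+1}\le T_j$, and $T_j\le0$ on $Y$.

Let $T$ be one of them, let $\chi\in C^2(\mathbb R)$ with $\chi'>0$, and put $\psi=\chi(T)$. The field $\sigma=Df(\nabla\psi)$ is continuous. It is $C^1$ off the axis $\{x'=0\}$, with derivatives locally $O(|x'|^{\alpha\beta-1})$. Hence $\sigma\in W^{1,1}_{\rm loc}$. Using the homogeneity of $N$ and the convexity of $T$ and $F(|\cdot|)$, we find off the axis
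$$\operatorname{div}\sigma\ge\chi''F''(\chi'|\nabla T|)\,|\nabla T|^2+\operatorname{tr}\big(D^2N(\nabla T)D^2T\big).$$

For bounded $p'\ne0$ we have $D^2_{p'}N(p',1)\ge c|p'|^{\beta-1}\mathrm{Id}$. In $\Omega$ we have $1\le|\nabla T|\le C$, $|\nabla_{x'}T|\le C|x'|^\alpha$ and $D^2_{x'}T\ge c|x'|^{\alpha-1}\mathrm{Id}$. Therefore
$$\operatorname{div}\sigma\ge c|x'|^{\alpha\beta-1}-C|\chi''|(\chi')^{-\mu}\quad\text{a.e. in }\Omega,\tag{16}$$
with $c,C>0$ independent of $j$, $\chi$ and $M$.

We use the following comparison principle. If $\operatorname{div}\sigma\ge0$ in an open set $\omega\subset\Omega$ and $\psi\le u$ on $\partial\omega$, then $\psi\le u$ in $\omega$. Indeed, for $\phi=(\psi-u)_+\mathbf 1_\omega$,
$$I(u)-I(u+\phi)\ge-\int\sigma\cdot\nabla\phi\ge0,$$
so $\phi=0$ by uniqueness of the minimizer.

**Iteration.** Let $z_j=1+1/j$. Consider the statement
$$u\ge z_j\quad\text{on }\overline\Omega\cap\{T_j\ge2^{-j}\}.\tag{$17_j$}$$
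Put $\omega_j=\Omega\cap\{T_{j+1}>0\}\cap\{T_j<2^{-j}\}$. On $\overline\omega_j$ we have
$$0\le T_{j+1}\le2^{-j},\qquad|x'|^{1+\alpha}=j(j+1)(T_j-T_{j+1})\le j(j+1)2^{-j}.$$

Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1/2,\infty)$. Put
$$\chi_j(t)=z_{j+1}\zeta(2^jt)+(z_j-z_{j+1})2^jt,\qquad\psi_j=\chi_j(T_{j+1}).$$
Then $\chi_j'\ge2^j/(j(j+1))$ and $|\chi_j''|\le C4^j$. Since $\frac{1-\alpha\beta}{1+\alpha}=2-\mu_*$, (16) gives
$$\operatorname{div}Df(\nabla\psi_j)\ge c\,(j^{-2}2^j)^{2-\mu_*}-Cj^{2\mu}2^{j(2-\mu)}\quad\text{a.e. in }\omega_j .$$
Because $\mu>\mu_*$, the right side is positive for all $j\ge J$, where $J\ge2$ does not depend on $M$.

Let $j\ge J$ and assume $(17_j)$. On $\overline\omega_j$ we have $\psi_j\le z_j$. A point of $\partial\omega_j$ is of one of three kinds:

- $T_{j+1}=0$, which includes the points on $\partial Y$. There $\psi_j=0\le u$.
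- $T_j=2^{-j}$. There $\psi_j\le z_j\le u$.
- It lies on the outer sphere. There $\psi_j\le2\le u$.

So $u\ge\psi_j$ in $\omega_j$. Since $\chi_j(t)\ge z_{j+1}$ for $t\ge2^{-j-1}$, this and $(17_j)$ give $(17_{j+1})$.

To start the induction, take $\psi=2^{J+1}T_J$ and choose $M\ge\max\{2,\max_{\overline\Omega}\psi\}$. By (16), $\psi$ is a subsolution in $\Omega$, and $\psi\le u$ on $\partial\Omega$. Hence $u\ge\psi$, which gives $(17_J)$.

So $(17_j)$ holds for all $j\ge J$. Since $T_j(te_n)=t$, we get $u(te_n)\ge1$ for all $t\in(0,1)$. This contradicts $u(0)=0$ and the continuity of $u$. ∎

## References

[BBM] L. Beck, M. Bulíček, E. Maringová, *Globally Lipschitz minimizers for variational problems with linear growth*, ESAIM Control Optim. Calc. Var. 24 (2018), 1395–1413.

[BF] M. Bildhauer, M. Fuchs, *Uniqueness and boundary behaviour of solutions to variational problems with linear growth*, arXiv:2608.01105.

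[B] P. Bousquet, *Continuity of solutions of a problem in the calculus of variations*, Calc. Var. Partial Differential Equations 41 (2011).

[BB] P. Bousquet, L. Brasco, *Global Lipschitz continuity for minima of degenerate problems*, Math. Ann. 366 (2016); arXiv:1504.06101.

[BMSV] M. Bulíček, E. Maringová, B. Stroffolini, A. Verde, *A boundary regularity result for minimizers of variational integrals with nonstandard growth*, Nonlinear Anal. 177 (2018); arXiv:1802.09934.

[C] A. Cellina, *Uniqueness and comparison results for functionals depending on $\nabla u$ and on $u$*, SIAM J. Optim. 18 (2007).

[G] E. Giusti, *Direct Methods in the Calculus of Variations*, World Scientific, 2003.

[KS] D. Kinderlehrer, G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications*, Academic Press, 1980.

[L] G. M. Lieberman, *The quasilinear Dirichlet problem with decreased regularity at the boundary*, Comm. Partial Differential Equations 6 (1981).

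[M] D. Meyer, *On the attainment of boundary data in variational problems with linear growth*, arXiv:2510.01515.

[MS] V. Milman, G. Schechtman, *Asymptotic Theory of Finite Dimensional Normed Spaces*, with an appendix by M. Gromov, Lecture Notes in Math. 1200, Springer, 1986.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[Sch] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[Se] J. Serrin, *The problem of Dirichlet for quasilinear elliptic differential equations with many independent variables*, Philos. Trans. Roy. Soc. London Ser. A 264 (1969), 413–496.
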